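\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nh}[1]{\|#1\|_{\mathcal H}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\large\bf On the extreme eigenvalues of the normalized Laplacian\\ of a sparse random graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the extreme nontrivial eigenvalues of the normalized Laplacian of
$G(n,p)$, with or without regularization, when the mean degree $d=np$ exceeds
$n^{1/3+\varepsilon}$. Our first result is that, after rescaling, they equal the
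eigenvalues of the adjacency matrix up to an explicit deterministic shift and an
error smaller than their fluctuations. Our second result is the Tracy--Widom law
at both edges. In particular this gives the limit law of the spectral gap of the
random walk on the graph. The exponent $1/3$ cannot be lowered. As an
application, the test statistic of Bickel and Sarkar is asymptotically
Tracy--Widom in this range exactly when $d/n^{2/3}\to\infty$, and a one-term
correction makes it so throughout the range.
\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of the Erd\H os--R\'enyi graph $G(n,p)$, without
loops, and let $D$ be the diagonal matrix of its degrees. Following the
statistical literature, we call
\[
\cL=D^{-1/2}AD^{-1/2}
\]
the {\em normalized Laplacian}. It has the same eigenvalues as the transition
matrix of the simple random walk, so $1-\lambda_2(\cL)$ is the spectral gap of
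the walk. Its leading eigenvectors are the input of spectral clustering.
First-order estimates for $\lambda_2(\cL)$ are given in \cite{CLV,CO,HKP}, and
for weighted complete graphs in \cite{BCC}. Bickel and Sarkar \cite{BS}, who use
extreme eigenvalues to test for communities, conjectured a Tracy--Widom law for
$\lambda_2(\cL)$ when $p$ is fixed. They also reported slow convergence in
simulations of sparse graphs. For sparse graphs, which are the main subject
here, we have found neither a limit law nor the correct centering in the
literature.

We work in the regime
\[
n\to\infty,\qquad d=np\ge n^{1/3+\varepsilon},\qquad \limsup p<1,
\]
and we also treat the regularized Laplacian of \cite{QR}, in which $D$ is
replaced by $D+\tau I$.

The first result compares $\cL$ with $A$ on the same graph. Every degree is
$d(1+o(1))$, so $d\lambda_2(\cL)$ and $\lambda_2(A)$ agree to first order.
Weyl's inequality bounds their difference only by $O(\sqrt{\log n})$, whereas
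$\lambda_2(A)$ fluctuates on the scale $\sqrt d\,n^{-2/3}$. We prove that the
difference is $-2/\sqrt d$, up to an error $n^{-1/2+o(1)}$.

The second result is edge universality for $\cL$. For the adjacency matrix the
Tracy--Widom law was proved in \cite{EKYY2} for $d\gg n^{2/3}$ and by Lee and
Schnelli \cite{LS} for $d\gg n^{1/3}$; see \cite{BSX} for a rate. Below
$n^{1/3}$ the fluctuations become Gaussian \cite{HLY,HK}. For random regular
graphs, where the normalization is a constant, see \cite{HMY}. The combinatorial
Laplacian $D-A$ behaves differently: its bulk statistics are those of the GOE
\cite{HL}, but for fixed $p$ its extreme eigenvalues have Gumbel fluctuations
\cite{CLO}. Tracy--Widom laws for another self-normalized model, the sample
correlation matrix, are in \cite{BPZ,PY}. The edge results for $A$ do not
transfer directly to $\cL$, because every edge enters the normalization of two
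whole rows and columns.

Our problem has a parallel in the treatment of the spatial-sign covariance matrix by
Li, Wang, Yao and Zhou \cite{LWYZ}. They view a self-normalized matrix as an
ordinary one carrying random diagonal weights, and expand the normalizer around
its mean. The correlation between normalizer and data then appears as a
deterministic correction. A degree is the squared norm of a row of $A$, so the
rows of $D^{-1/2}A$ are spatial signs, and a correction appears here too. The main
difficulty is precision: we need single eigenvalues, and in a sparse graph the
correction can be much larger than their fluctuations. We therefore switch on
the random part of the normalizer gradually, and move the spectral parameter so
as to cancel the correction. We show that the whole resolvent then stays almost
constant. This needs only a second moment bound, for a norm that controls the
Frobenius norm and the trace together. The use of a moving edge and of
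self-bounding moment estimates follows \cite{LS}. The entrywise estimates adapt
the Schur complement method of \cite{EKYY1,HL}.

Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves
them. The Appendix contains the supporting lemmas, including a precise statement
of what we use from \cite{LS}.

\section{High-dimensional theory for the extreme eigenvalues}\label{sec:main}

\subsection{Preliminary definitions}

The eigenvalues of a real symmetric matrix $M$ are
$\lambda_1(M)\ge\dots\ge\lambda_n(M)$. We write $\|M\|$, $\|M\|_F$ and $\|M\|_1$
for the operator, Frobenius and nuclear norms. A prime denotes transposition,
without conjugation. An event holds {\em with overwhelming probability}
(w.o.p.) if its complement has probability $O(n^{-s})$ for every $s>0$.

Let $W_n$ be a GOE matrix with off-diagonal variance $1/n$. We denote by
$(\mathsf a_1,\dots,\mathsf a_k)$ the limit in distribution of
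$\big(n^{2/3}(\lambda_j(W_n)-2)\big)_{j\le k}$. Its coordinates are almost
surely distinct, and $\mathsf a_1$ has the Tracy--Widom law $\mathrm{TW}_1$.

\subsection{Model assumptions}

Put
\[
d=np,\qquad q=\sqrt{np(1-p)},\qquad \nu=\frac d{d+\tau},\qquad
\cL_\tau=(D+\tau I)^{-1/2}A(D+\tau I)^{-1/2}.
\]
Thus $\cL_0=\cL$. If $\tau=0$ and some vertex is isolated, we set $\cL_0=0$.

\medskip
\noindent{\em Assumption} (a).\quad $n\to\infty$ and $p=p_n\le 1-c_0$ for a
constant $c_0>0$.

\medskip
\noindent{\em Assumption} (b).\quad $q^2\ge n^{1/3+2\varepsilon}$ for a constant
$\varepsilon>0$.

\medskip
\noindent{\em Assumption} (c).\quad $\tau=\tau_n\ge0$ is deterministic, and
otherwise arbitrary.

\subsection{Comparison with the adjacency matrix}

\begin{theorem}\label{th:comp}
Suppose that Assumptions (a)--(c) hold. Fix $k\ge1$ and $\rho>0$. With
probability tending to one,
\begin{align*}
\Big|(d+\tau)\lambda_{k+1}(\cL_\tau)-\lambda_{k+1}(A)
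 +\frac{6\nu-4\nu^2}{\sqrt d}\Big|&\le n^{-1/2+\rho},\\
\Big|(d+\tau)\lambda_{n+1-k}(\cL_\tau)-\lambda_{n+1-k}(A)
 -\frac{6\nu-4\nu^2}{\sqrt d}\Big|&\le n^{-1/2+\rho}.
\end{align*}
For each of these two indices, the corresponding unit eigenvectors of $\cL_\tau$
and $A$ have an inner product whose absolute value tends to one in probability.
\end{theorem}

\subsection{Tracy--Widom law}

\begin{theorem}\label{th:tw}
Suppose that Assumptions (a)--(c) hold, and put $c_n=2+(1-6\nu+4\nu^2)/d$. For
every fixed $k$, each of the vectors
\[
n^{2/3}\Big(\frac{(d+\tau)\lambda_{j+1}(\cL_\tau)+p}{q}-c_n\Big)_{j\le k},\qquad
n^{2/3}\Big(-\frac{(d+\tau)\lambda_{n+1-j}(\cL_\tau)+p}{q}-c_n\Big)_{j\le k}
\]
converges in distribution to $(\mathsf a_1,\dots,\mathsf a_k)$. In particular,
\begin{equation}\label{tw0}
n^{2/3}\Big\{\sqrt{\frac{np}{1-p}}\Big(\lambda_2(\cL)+\frac1n\Big)-2
+\frac1{np}\Big\}\ \Rightarrow\ \mathrm{TW}_1 .
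\end{equation}
\end{theorem}

\begin{remark}
The edge of the rescaled adjacency matrix is $2+1/d$ to this order.
Normalization moves it to $2-1/d=2\sqrt{1-1/d}+O(d^{-2})$, the value for the
$d$-regular tree.
\end{remark}

The exponent in Assumption (b) is optimal in the following sense.

\begin{theorem}\label{th:sharp}
Let $n^\phi\le d_n=o(n^{1/3})$ for some $\phi>0$. There is a sequence $p_n$ with
$d_n\le np_n\le2d_n$ such that, for all large $n$, no interval of length
$(nd_n)^{-1/2}/8$ contains $\sqrt{np_n}\,\lambda_2(\cL)$ with probability $3/4$
or more. Hence $n^{2/3}\big(\sqrt{np_n}\,\lambda_2(\cL)-x_n\big)$ is not tight
for any deterministic sequence $x_n$.
\end{theorem}

\begin{remark}
Theorem \ref{th:sharp} concerns some density in each dyadic window. We do not
identify the limit law when $d\le n^{1/3+o(1)}$.
\end{remark}

\subsection{Example}

Let $\hat p$ be the observed edge density. The statistic proposed in \cite{BS}
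is
\[
Z_n=n^{2/3}\Big\{\sqrt{\frac{n\hat p}{1-\hat p}}
\Big(\lambda_2(\cL)+\frac1n\Big)-2\Big\}.
\]
Under Assumptions (a) and (b), $\hat p/p-1=O_P((nd)^{-1/2})=o_P(n^{-2/3})$. So
\eqref{tw0} gives
\[
Z_n+\frac{n^{2/3}}{n\hat p}\ \Rightarrow\ \mathrm{TW}_1 .
\]
Consequently $Z_n\Rightarrow\mathrm{TW}_1$ if and only if $d/n^{2/3}\to\infty$.
This includes the case of fixed $p$ conjectured in \cite{BS}. If
$d/n^{2/3}\to c\in(0,\infty)$, the limit is shifted by $-1/c$. If
$d/n^{2/3}\to0$, then $Z_n\to-\infty$ in probability, and the uncorrected test
has asymptotic size zero. The corrected test has the nominal size in all three
cases.

\section{Proofs of the main results}\label{sec:proofs}

We fix $\delta>0$, sufficiently small in terms of $\varepsilon$ and $\rho$, and
put
\[
\omega=n^\delta,\qquad \eta=\omega n^{-2/3}.
\]
We write $X\preceq Y$, or $X=O_\omega(Y)$, if $|X|\le\omega^{c}Y$ for large $n$,
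with an absolute exponent $c$. Constants $C$ may depend on $c_0$. The
inequalities $n^{1/6}\le q\le n^{1/2}$ are used without comment. Assumption (b)
and the choice of $\delta$ ensure that any quantity $\preceq n^{1/6}/q$ tends to
zero.

\subsection{Proof of Theorem \ref{th:comp}}

\subsubsection{Reduction to a resolvent estimate}

Let $e=n^{-1/2}(1,\dots,1)'$, $f=d/q$ and $\gamma=(1-2p)/q$. Define $H_{ii}=0$
and $H_{ij}=(A_{ij}-p)/q$ for $i\ne j$. Put $\xi_i=\sum_jH_{ij}$,
$\xi=(\xi_i)$ and $\Xi=\diag(\xi)$. Then
\[
A=q(H+fee')-pI,\qquad D=(d-p)I+q\Xi,\qquad
H_{ij}^2=\gamma H_{ij}+\frac1n\quad(i\neq j).
\]
With $M_\theta=H+fee'-\theta\Xi$, we have
\begin{equation}\label{pencil}
A-\lambda(D+\tau I)=q\big(M_\lambda-x(\lambda)I\big),\qquad
x(\lambda)=\frac{p+\lambda(d-p+\tau)}q .
\end{equation}
Replacing $(H,f,\gamma)$ by $(-H,-f,-\gamma)$ turns $M_\theta$ into $-M_\theta$.
All the lemmas below are proved for both choices. In either case
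$q\le|f|\le q/c_0$, $|\gamma|\le1/q$ and $|H_{ij}|\le1/q$. Let $\mu_k(\theta)$
denote $\lambda_{k+1}(M_\theta)$ if $f>0$, and $\lambda_k(M_\theta)$ if $f<0$.

Let $E_*$ be the deterministic edge of Lemma \ref{l:LS}. For $|\theta|\le3/q$
define
\[
E(\theta)=E_*+\eta-3\gamma\theta+\theta^2,\qquad
K_\theta=E(\theta)I-M_\theta,\qquad G_\theta=K_\theta^{-1}.
\]

\begin{lemma}\label{l:flow}
With probability tending to one, $K_\theta$ is invertible for all
$|\theta|\le3/q$, and
\[
\sup_{|\theta|\le 3/q}\|G_\theta-G_0\|\preceq n^{5/6}/q .
\]
\end{lemma}

We first deduce the theorem. All statements in this deduction hold with
probability tending to one. No eigenvalue of $M_\theta$ crosses $E(\theta)$ as
$\theta$ varies. By Lemma \ref{l:base}, therefore,
$\lambda_k(G_\theta)=1/(E(\theta)-\mu_k(\theta))$ and
$\lambda_k(G_0)\ge1/(2\eta)$. The bound in Lemma \ref{l:flow} is $o(1/\eta)$, so
Weyl's inequality gives, uniformly in $|\theta|\le3/q$,
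\begin{equation}\label{mu}
\mu_k(\theta)=\mu_k(0)-3\gamma\theta+\theta^2+O_\omega(n^{-1/2}/q).
\end{equation}

Let $\lambda=\lambda_{k+1}(\cL_\tau)$. Lemma \ref{l:base} gives
$\lambda_{k+1}(A)=2q(1+O(n^{-1/3}))$. All degrees are $d(1+o(1))$, so the
min-max principle gives $|\lambda|\le3/q$. The matrix in \eqref{pencil} is
congruent to $\cL_\tau-\lambda I$. By Sylvester's law of inertia its $(k+1)$-th
eigenvalue is zero, that is, $\mu_k(\lambda)=x(\lambda)$. Apply \eqref{mu} at
$\theta=\lambda$ and note that $p\lambda=O(n^{-1/2})$. We get
\[
(d+\tau)\lambda=\lambda_{k+1}(A)+q(\lambda^2-3\gamma\lambda)+O_\omega(n^{-1/2}).
\]
This shows first that $\lambda=(2q\nu/d)(1+O(n^{-1/3}))$, and then that
\[
q(\lambda^2-3\gamma\lambda)
=\frac qd\big\{4\nu^2(1-p)-6\nu(1-2p)\big\}+O(n^{-1/2})
=-\frac{6\nu-4\nu^2}{\sqrt d}+O(n^{-1/2}).
\]
The first inequality of the theorem follows. For the second, take
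$\lambda=\lambda_{n+1-k}(\cL_\tau)$ and use \eqref{mu} for $(-H,-f,-\gamma)$.
Now $\mu_k(\lambda)=-x(\lambda)$, and both $\gamma$ and $\lambda$ change sign,
so the same computation applies.

By Lemmas \ref{l:LS}(iii) and \ref{l:base}, the numbers
$\mu_1(0),\dots,\mu_{k+1}(0)$ are at least $n^{-2/3}/\omega$ apart. Thus
$\lambda_k(G_0)$ is at distance at least $n^{2/3}/(4\omega^3)$ from the other
eigenvalues of $G_0$. By Lemma \ref{l:flow} and the Davis--Kahan theorem, the
$k$-th unit eigenvector $v$ of $G_\lambda$ is within $o(1)$, up to sign, of that
of $G_0$. The latter is the required eigenvector of $A$. By \eqref{pencil},
$(D+\tau I)^{1/2}v$ is the required eigenvector of $\cL_\tau$. Since
$\|(D+\tau I)/(d+\tau)-I\|\to0$, the last assertion follows.

\subsubsection{Proof of Lemma \ref{l:flow}}

Until Step 4, $\theta$ is fixed and dropped from the notation, and all bounds
are uniform in $\theta$. We use the inner product
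\[
\langle X,Y\rangle=\tr XY'+\tr X\tr Y
\]
on real matrices, with norm $\nh\cdot$. It satisfies $\|X\|\le\nh X$ and
$\nh{uv'}\le\sqrt2\|u\|\|v\|$. The following quantities will be used throughout:
\begin{gather*}
g_i=Ge_i,\qquad \Phi_i=g_ig_i',\qquad y=G\xi,\qquad a=3\gamma-2\theta,\qquad
W=\Xi-aI,\\
S=GWG=\sum_i(\xi_i-a)\Phi_i=-\partial_\theta G,\qquad
T=\frac{\|G\|_F^2+(\tr G-n)^2}{\omega^2n^{4/3}} .
\end{gather*}
Here $e_i$ is the $i$-th coordinate vector, and $T=\infty$ if $K$ is singular.
Let $\varphi:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty]$. Put $\chi=\varphi(T)^4$. A product with $\chi$ is understood to
be zero when $\chi=0$. The main estimate is
\begin{equation}\label{goal}
\E\,\chi\nh S^2\preceq n^{5/3}.
\end{equation}
Step 1 computes the effect of switching one edge. Step 2 bounds $y$, Step 3
proves \eqref{goal}, and Step 4 removes the cutoff $\chi$.

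\medskip
\noindent{\bf Step 1: Switching one edge.}
For $i\ne j$, a star denotes evaluation after $H_{ij}=H_{ji}$ has been switched
to its other value. The increment is $t=\gamma-2H_{ij}$, and $|t|=1/q$. Put
$\nabla F=\nabla_{ij}F=(F^\star-F)/t$. Any function of a two-valued variable is
affine, so $\E H_{ij}F=n^{-1}\E\nabla_{ij}F$. Hence
\begin{equation}\label{ibp}
\E\,\xi_iF=\frac1n\sum_{j:\,j\ne i}\E\,\nabla_{ij}F .
\end{equation}

Let $\cE$ be the event that $T\le3$ and that \eqref{basic} and the conclusions
of Lemma \ref{l:entry} hold. On $\cE$,
\begin{equation}\label{apriori}
\begin{gathered}
|G_{ij}|\le C,\qquad \|g_i\|\preceq n^{1/6},\qquad \|G\|\preceq n^{2/3},\qquad
G_{ii}-1\preceq n^{-1/6},\\
\|y\|\preceq n^{7/6},\qquad \nh S\preceq n^{4/3},\qquad S_{ij}\preceq n^{1/3}.
\end{gathered}
\end{equation}
Since $Ke=(E(\theta)-f)e-(1-\theta)\xi/\sqrt n$, we have
\[
Ge=\frac{e+(1-\theta)y/\sqrt n}{E(\theta)-f}.
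\]
Use this identity directly, take its $i$-th coordinate, and multiply it by $GW$.
On $\cE$ this gives
\begin{equation}\label{e}
\|Ge\|\le\frac{C(1+\|y\|/\sqrt n)}q\preceq\frac{n^{2/3}}q,\qquad
g_i'e\preceq\frac{n^{1/6}}q,\qquad \|Se\|\preceq\frac{n^{2/3}+\nh S}q .
\end{equation}

Let $U=(e_i,e_j)$, $\Gamma=U'GU$,
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$J=\sigma-\theta I_2$. Then $K^\star=K-tUJU'$. On $\cE$ the matrix $K^\star$ is
invertible, and
\begin{equation}\label{dG}
\nabla G=GUQU'G,\qquad Q=(I_2-tJ\Gamma)^{-1}J=\sigma+O(1/q).
\end{equation}
Also $G^\star U=GU(I_2-tJ\Gamma)^{-1}$. Thus $g_i^\star=\alpha g_i+\beta g_j$,
where
\begin{gather*}
\alpha=\frac{1-t(G_{ij}-\theta G_{jj})}\Delta,\qquad
\beta=\frac{t(G_{ii}-\theta G_{ij})}\Delta,\\
\Delta=1-2tG_{ij}+t\theta(G_{ii}+G_{jj})
-t^2(1-\theta^2)(G_{ii}G_{jj}-G_{ij}^2).
\end{gather*}
Using only that the entries of $G$ are bounded, we obtain
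\begin{equation}\label{ab}
\begin{aligned}
(\alpha-1)/t&=G_{ij}+(tG_{jj}-\theta)G_{ii}+O(|G_{ij}|/q+q^{-3}),\\
\beta/t&=G_{ii}\big\{1-t\theta(G_{ii}+G_{jj})+t^2G_{ii}G_{jj}\big\}
+O(|G_{ij}|/q+q^{-4}).
\end{aligned}
\end{equation}

Next consider the cutoff. Put $\widehat G=G+(\tr G-n)I$, so that
$\|\widehat G\|\preceq n^{2/3}$. By \eqref{dG},
\[
\omega^2n^{4/3}\,\nabla T=2\tr(\widehat G\,\nabla G)+t\nh{\nabla G}^2
=4g_i'\widehat Gg_j+O_\omega(n/q).
\]
Hence $\nabla T\preceq n^{-1/3}$. Since $\sum_jg_j=\sqrt n\,Ge$, \eqref{e} also
gives $n^{-1}\sum_{j\ne i}\nabla_{ij}T\preceq n^{-1/3}/q$. The first two
derivatives of $\varphi^4$ are $O(\varphi^2)$. Taylor's formula with a
third-order remainder therefore gives, on $\cE$,
\begin{equation}\label{dchi}
\nabla\chi\preceq n^{-1/3}\sqrt\chi+n^{-4/3},\qquad
\frac1n\sum_{j:\,j\ne i}\nabla_{ij}\chi\preceq
\frac{n^{-1/3}}q\sqrt\chi+n^{-4/3}.
\end{equation}

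The law of a switched matrix has density at most $n$ with respect to the law of
$H$. So w.o.p.\ \eqref{basic} and Lemma \ref{l:entry} apply to $H$ and to all
its single switchings. If $\chi^\star\ne0$ for some pair $ij$, the switched
matrix then lies in $\cE$. Switching back changes $T$ by $o(1)$, so $T\le3$.
Thus, w.o.p., either $\cE$ holds or $\chi$ and all the $\chi^\star$ vanish. The
integrands below are always bounded by a fixed power of $n$. It is therefore
enough to estimate them on $\cE$.

\medskip
\noindent{\bf Step 2: A bound for $y$.}
We show that
\begin{equation}\label{y}
\E\,\chi\|y\|^2\preceq n^2 .
\end{equation}
By \eqref{ibp}, the left side equals
$n^{-1}\sum_{i\ne j}\E\nabla(\chi\,g_i'y)$. On $\cE$,
\[
\nabla(\chi\,g_i'y)=\chi(\nabla g_i)'y+\chi(g_i^\star)'\nabla y
+(\nabla\chi)(g_i'y)^\star .
\]
By \eqref{ab}, $\|\nabla g_i-G_{ii}g_j\|\preceq n^{1/6}(|G_{ij}|+1/q)$. We also
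have $n^{-1}\sum_j|G_{ij}|\preceq n^{-1/3}$ and
$\|\sum_jg_j\|=\sqrt n\|Ge\|\preceq n$. So the first term, summed over $i\ne j$
and divided by $n$, is $\preceq n\chi\|y\|$.

Next, $\nabla y=(\nabla G)\xi+G^\star(e_i+e_j)$, so
$\|\nabla y\|\preceq n^{1/6}(|y_i|+|y_j|+1)$. The second term thus contributes
$\preceq n^{5/6}\chi\|y\|+n^{4/3}$.

Finally, $(g_i'y)^\star\preceq n^{1/6}(\|y\|+1)$. By \eqref{dchi} and
\eqref{apriori}, the third term contributes $\preceq n^{5/6}\sqrt\chi\|y\|+n$.
Altogether $\E\chi\|y\|^2\preceq n(\E\chi\|y\|^2)^{1/2}+n^{4/3}$, which implies
\eqref{y}.

\medskip
\noindent{\bf Step 3: The second moment of $S$.}
Write $\chi\nh S^2=\sum_i(\xi_i-a)\chi\langle\Phi_i,S\rangle$ and apply
\eqref{ibp}. We must bound the expectation on $\cE$ of $I_1+I_2+I_3$, where
\begin{gather*}
I_1=\chi\langle\mathcal R,S\rangle,\qquad
\mathcal R=\frac1n\sum_{i\ne j}\nabla\Phi_i-a\sum_i\Phi_i,\\
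I_2=\frac\chi n\sum_{i\ne j}\langle\Phi_i^\star,\nabla S\rangle,\qquad
I_3=\frac1n\sum_{i\ne j}(\nabla\chi)\langle\Phi_i,S\rangle^\star .
\end{gather*}

{\em The term $I_1$.} This is where the value of $a$ matters. We have
\[
\nabla\Phi_i=\frac{\alpha^2-1}t\,\Phi_i+\frac{\beta^2}t\,\Phi_j
+\frac{\alpha\beta}t\,(g_ig_j'+g_jg_i').
\]
Put $r_{ij}=|G_{ij}|/q+|H_{ij}|+n^{-1/2}$. By \eqref{basic} and \eqref{apriori},
the average of $r_{ij}$ over either index is $\preceq n^{-1/2}$. From
\eqref{ab}, $t=\gamma-2H_{ij}$ and $G_{ii}=1+O_\omega(n^{-1/6})$ we get
\begin{align*}
(\alpha^2-1)/t&=2G_{ij}+2(\gamma G_{jj}-\theta)G_{ii}+O_\omega(r_{ij}),\\
\beta^2/t&=\gamma G_{ii}^2+O_\omega(r_{ij}),\\
\alpha\beta/t&=G_{ii}+c_2+O_\omega(r_{ij}),\qquad c_2=2q^{-2}-3\gamma\theta .
\end{align*}
Average the first line over $j$ and the second over $i$. Use \eqref{e}, the
bound $n^{-1}\tr G-1\preceq n^{-1/3}$, and Lemma \ref{l:entry}(ii). With
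$c_1=2(\gamma-\theta)^2$, the result is
\begin{align*}
\frac1n\sum_{j:\,j\ne i}\frac{\alpha^2-1}t
&=2(\gamma-\theta)+c_1\xi_i+O_\omega(n^{-1/2}),\\
\frac1n\sum_{i:\,i\ne j}\frac{\beta^2}t&=\gamma+O_\omega(n^{-1/2}).
\end{align*}
The two constants add up to $a$ and cancel in $\mathcal R$. Moreover
$c_1\sum_i\xi_i\Phi_i=c_1S+c_1a\sum_i\Phi_i$, and $c_1a=O(n^{-1/2})$. Each
matrix $g_ig_j'$ has norm $\preceq n^{1/3}$, so all the errors together have
norm $\preceq n\cdot n^{-1/2}\cdot n^{1/3}=n^{5/6}$. With $w=(G_{ii}+c_2)_{i\le n}$,
we obtain
\[
\big\|\mathcal R-c_1S-n^{-1/2}\{(Gw)(Ge)'+(Ge)(Gw)'\}\big\|_{\mathcal H}
\preceq n^{5/6}.
\]
Now $n^{-1/2}\|Gw\|\le\|Ge\|+\|G\|\max_i|w_i-1|\preceq n^{1/2}$. The first bound
in \eqref{e} then yields
\begin{equation}\label{I1}
I_1-c_1\chi\nh S^2\preceq\chi\,(n^{5/6}+n^{-1/6}\|y\|)\nh S .
\end{equation}

{\em The term $I_2$.} Since $W^\star=W+tUU'$, \eqref{dG} gives
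\begin{equation}\label{dS}
\nabla S=(GUQU'S+SUQU'G)+t\,GUQ(U'SU)QU'G+G^\star UU'G^\star .
\end{equation}
The last term contributes $\preceq n\cdot n^{1/3}\cdot n^{1/3}=n^{5/3}$ to
$I_2$.

In the first term, replace $Q$ by $\sigma$ and $\Phi_i^\star$ by $\Phi_i$. Since
$\sum_i\|Se_i\|\le\sqrt n\nh S$, the cost is
\[
\preceq\frac\chi n\sum_{i\ne j}\frac{n^{1/2}}q(\|Se_i\|+\|Se_j\|)
\preceq n^{5/6}\chi\nh S .
\]
What remains is
$2\chi n^{-1}\sum_{i\ne j}\langle\Phi_i,g_i(Se_j)'+g_j(Se_i)'\rangle$. Adding
the terms $j=i$ costs $\preceq\chi\nh S$. The sum over $j$ then replaces $e_j$
by $\sqrt n\,e$. By \eqref{e}, the result is
\[
\preceq\chi\big(n\|Se\|+n^{1/3}\|Ge\|\nh S\big)\preceq n^{5/6}\chi\nh S+n^{3/2}.
\]

The middle term of \eqref{dS} contributes
\[
\preceq\frac{\chi\,n^{2/3}}{qn}\sum_{i\ne j}(|S_{ii}|+|S_{jj}|+|S_{ij}|)
\preceq n^{1/2}\chi\|S\|_1 .
\]
To bound the nuclear norm, let $\kappa=n^{-1/3}$ and
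$B=(K+\ii\kappa I)^{-1}$. The identities $G=B+\ii\kappa BG$ and $B=KBG$ give
\[
S=BWB+\ii\kappa\,KB\,SB+\ii\kappa\,BS .
\]
Since $\|KB\|\le1$, Lemma \ref{l:entry}(iii) shows that
\[
\|S\|_1\le\|W\|\|B\|_F^2+2\kappa\|B\|_F\|S\|_F\preceq n^{7/6}+n^{1/4}\nh S .
\]
Collecting the three parts,
\begin{equation}\label{I2}
I_2\preceq n^{5/6}\chi\nh S+n^{5/3}.
\end{equation}

{\em The term $I_3$.} If the star is omitted, the second bound in \eqref{dchi}
applies. It gives
\[
\preceq n^{4/3}\nh S\big(n^{-1/2}\sqrt\chi+n^{-4/3}\big)
\preceq n^{5/6}\sqrt\chi\nh S+n^{4/3}.
\]
By \eqref{dS} and \eqref{apriori},
$\nh{\nabla S}\preceq n^{1/6}(\|Se_i\|+\|Se_j\|)+n^{1/2}$. Its average over
$i\ne j$ is therefore $\preceq\nh S+n^{1/2}$. Also
\[
\langle\Phi_i,S\rangle^\star-\langle\Phi_i,S\rangle
\preceq n^{1/6}\big(\nh S+\nh{\nabla S}\big).
\]
By the first bound in \eqref{dchi}, omitting the star costs
$\preceq n^{5/6}\sqrt\chi\nh S+n^{4/3}$. Hence
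\begin{equation}\label{I3}
I_3\preceq n^{5/6}\sqrt\chi\nh S+n^{4/3}.
\end{equation}

Let $X=\E\chi\nh S^2$. Combine \eqref{I1}, \eqref{I2} and \eqref{I3} with
\eqref{y} and the Cauchy--Schwarz inequality. We find
$(1-c_1)X\preceq n^{5/6}\sqrt X+n^{5/3}$. Since $c_1\to0$, this proves
\eqref{goal}.

\medskip
\noindent{\bf Step 4: Removing the cutoff.}
By \eqref{goal} and Markov's inequality, with probability tending to one,
\[
\mathcal I=\int_{-3/q}^{3/q}\sqrt{\chi_\theta}\,\nh{S_\theta}\,d\theta
\preceq\frac{n^{5/6}}q .
\]
In particular $\mathcal I=o(n^{2/3})$. By Lemma \ref{l:base} we may also assume
$T_0\le1/4$. Move $\theta$ away from $0$ in either direction. As long as
$T_\theta\le1$ we have $\chi_\theta=1$, and hence
\[
\nh{G_\theta-G_0}\le\mathcal I,\qquad
\sqrt{T_\theta}\le\frac12+\frac{\mathcal I}{\omega n^{2/3}}\le\frac34 .
\]
The map $\theta\mapsto T_\theta$ is continuous with values in $[0,\infty]$. So
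$T_\theta$ never reaches $1$ on $[-3/q,3/q]$, and the lemma follows.

\subsection{Proof of Theorem \ref{th:tw}}

In Lemma \ref{l:LS} we have $s_4=1-6p+6p^2$, so that
$E_*=2+1/d+O(n^{-1}+d^{-2})$. Lemmas \ref{l:LS}(iii) and \ref{l:base} give
\[
n^{2/3}\big(\mu_j(0)-2-1/d\big)_{j\le k}\Rightarrow(\mathsf a_1,\dots,\mathsf a_k).
\]
For the two choices of sign, $\mu_j(0)$ equals $(\lambda_{j+1}(A)+p)/q$ and
$-(\lambda_{n+1-j}(A)+p)/q$. Apply Theorem \ref{th:comp} with
$\rho<\varepsilon$. Since $n^{-1/2+\rho}/q=o(n^{-2/3})$ and
$1/(q\sqrt d)=1/d+O(1/n)$, the result follows.

\subsection{Proof of Theorem \ref{th:sharp}}

The argument is a variant of the perturbation method of Chatterjee \cite{Ch}.
Let $X=\sqrt{d_n}\,\lambda_2(\cL)$ and $N=\lceil3\sqrt{nd_n}\,\rceil$. For
$0\le j\le N$, let $P_j$ be the law of the graph with edge probability
$(1+j/N)d_n/n$. Lemma \ref{l:LS}(i)--(ii), interlacing and concentration of the
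degrees show that $X\to2$ under $P_0$ and $X\to\sqrt2$ under $P_N$, in
probability. The relative entropy of $P_j$ with respect to $P_{j+1}$ is at most
$nd_n/N^2\le1/9$. By Pinsker's inequality their total variation distance is less
than $1/4$.

Put $\ell=(nd_n)^{-1/2}/8$. Suppose that for every $j$ some interval $J_j$ of
length $\ell$ satisfies $P_j(X\in J_j)\ge3/4$. Then $P_j(X\in J_{j+1})>1/2$, so
consecutive intervals meet. Also $J_0$ contains a point $2+o(1)$, and $J_N$
contains a point $\sqrt2+o(1)$. Hence $(N+1)\ell\ge2-\sqrt2-o(1)$, which is
false for large $n$. So there is a $j$ for which no such interval exists. Let
$p_n$ be the corresponding edge probability. Multiplying $X$ by
$\sqrt{np_n/d_n}\ge1$ preserves the conclusion.

\appendix
\section{Additional lemmas}

\subsection{Lemmas}

The first lemma collects Theorems 2.4, 2.9 and 2.10, Proposition 2.6 and Remark
2.11 of \cite{LS}, with the opposite sign convention for resolvents. Its
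entrywise bound is due to \cite{EKYY1}.

\begin{lemma}[Lee and Schnelli]\label{l:LS}
Let $H$ be real symmetric with zero diagonal. Suppose that its entries above the
diagonal are i.i.d., with mean $0$, variance $1/n$ and fourth cumulant
$s_4/(nq^2)$, and are bounded by $1/q$, where $n^\phi\le q\le n^{1/2}$ and
$\phi>0$. Let $R(z)=(zI-H)^{-1}$, and let $m_{sc}(z)=\int(z-x)^{-1}\,
\sqrt{(4-x^2)_+}\,dx/(2\pi)$. There are a deterministic number
$E_*=2+s_4/q^2+O(q^{-4})$ and a deterministic solution $\hat m(z)$ of
$1-z\hat m+\hat m^2+s_4q^{-2}\hat m^4=0$ such that, for every $\rho>0$:
\begin{itemize}
\item[(i)] For $|\Re z|<3$ and $1/n\le\Im z\le3$, w.o.p.,
\begin{align*}
|n^{-1}\tr R(z)-\hat m(z)|&\le n^\rho\{q^{-2}+(n\Im z)^{-1}\},\\
\max_{i,j}|R_{ij}(z)-\delta_{ij}m_{sc}(z)|&\le n^\rho\{q^{-1}+(n\Im z)^{-1/2}\}.
\end{align*}
\item[(ii)] W.o.p., $\big|\|H\|-E_*\big|\le n^\rho(q^{-4}+n^{-2/3})$.
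\item[(iii)] If $\phi>1/6$, then
$n^{2/3}(\lambda_j(H)-E_*)_{j\le k}\Rightarrow(\mathsf a_1,\dots,\mathsf a_k)$
for every fixed $k$.
\end{itemize}
\end{lemma}

The remaining lemmas use the setting and notation of Section \ref{sec:proofs}.

\begin{lemma}\label{l:ld}
Let $h_j$, $j<n$, be independent copies of $H_{12}$. For deterministic vectors
$v_j$ in a Hilbert space and a deterministic complex symmetric matrix $B$,
w.o.p.,
\begin{align*}
\Big\|\sum_jh_jv_j\Big\|&\le\omega\Big\{\Big(\frac1n\sum_j\|v_j\|^2\Big)^{1/2}
+\frac1q\max_j\|v_j\|\Big\},\\
\sum_{j\ne k}h_jB_{jk}h_k&\preceq n^{-1/2}\max_j\|Be_j\|+q^{-2}\max_{j,k}|B_{jk}| .
\end{align*}
\end{lemma}

Bernstein's inequality and the identity $H_{ij}^2=\gamma H_{ij}+1/n$ also give,
w.o.p.\ and for all $i$,
\begin{equation}\label{basic}
|\xi_i|\le\omega,\qquad \Big|\sum_j\xi_j\Big|\le\omega\sqrt n,\qquad
\sum_jH_{ij}^2\le2,\qquad \sum_j|H_{ij}|\le Cq .
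\end{equation}

\begin{lemma}\label{l:base}
Fix $k$. With probability tending to one, $T_0\le1/4$ and
$|\mu_j(0)-E_*|\le\eta/2$ for all $j\le k$, and $M_0$ has exactly one eigenvalue
above $E(0)$ if $f>0$ and none if $f<0$. Moreover,
$\mu_k(0)-\lambda_k(H)=o_P(n^{-2/3})$.
\end{lemma}

\begin{lemma}\label{l:entry}
Fix $|\theta|\le3/q$. W.o.p., uniformly in $\theta$, the inequality $T\le3$
implies:
\begin{itemize}
\item[(i)] $\max_{i,j}|G_{ij}|\le C$ and $\max_i\|g_i\|\preceq n^{1/6}$;
\item[(ii)] $G_{ii}=1+(\gamma-\theta)\xi_i+O_\omega(n^{-1/3})$ for all $i$;
\item[(iii)] $\|(K+\ii n^{-1/3}I)^{-1}\|_F^2\preceq n^{7/6}$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{l:ld}}

The first bound is Bernstein's inequality in Hilbert space \cite{Pi}. For the
second (compare \cite{HKM}), the decoupling inequality of \cite{dM} allows us to
replace $h_k$ by an independent copy $\tilde h_k$. Put
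$u_j=\sum_{k\ne j}B_{jk}\tilde h_k$ and $\Lambda=\max_j\|Be_j\|$. The first
bound gives $\|u\|\preceq\Lambda$ and
$\|u\|_\infty\preceq\Lambda/\sqrt n+\max|B_{jk}|/q$. Apply it once more, to
$\sum_jh_ju_j$.

\subsection{Proof of Lemma \ref{l:base}}

Here $n^{o(1)}$ stands for $n^\rho$ with $\rho>0$ arbitrarily small. Let
$z=E_*+\eta+\ii\eta$, $R=R(z)$ and $\hat m=\hat m(z)$. By Lemma \ref{l:LS}(i),
$\hat m$ is bounded, and w.o.p.\ $|R_{ij}-\delta_{ij}|\le n^{-1/6+o(1)}$. The
equation for $\hat m$ can be written as
\[
(\hat m-1)^2=(z-E_*)\hat m+s_4q^{-2}(\hat m-\hat m^4)+O(q^{-4}).
\]
Hence $\hat m-1=O(\sqrt\eta)$, and w.o.p.\
$|n^{-1}\tr R-1|\le n^{o(1)}\sqrt\eta$. By Lemma \ref{l:LS}(ii),
$\lambda_1(H)\le E_*+\eta/2$ w.o.p. With $R_0=R(E_*+\eta)$ it follows that
\[
\tr R_0^2\le\frac{5|\Im\tr R|}\eta\le\frac{n^{1+o(1)}}{\sqrt\eta},\qquad
|\tr R_0-n|\le|\tr R-n|+\eta\tr R_0^2\le n^{1+o(1)}\sqrt\eta .
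\]
By interlacing, $\lambda_{j+1}(H)\le\mu_j(0)\le\lambda_j(H)$. If $f>0$, the
remaining eigenvalue of $M_0$ exceeds $f-3$. Therefore
$\|G_0\|_F^2\le\tr R_0^2+1$ and $|\tr G_0-\tr R_0|\le2/\eta+1$. This gives
$T_0\le n^{o(1)}/\omega$. The other claims in the first assertion follow from
Lemma \ref{l:LS}(iii).

For the last assertion we show that $e$ is almost orthogonal to the leading
eigenvectors of $H$. Put $v=Re$ and $Y=\E\|v\|^2$. The identity $(zI-H)v=e$ and
\eqref{ibp} give
\[
z\,\E e'v=1+n^{-3/2}\sum_{i\ne j}\E\nabla_{ij}v_j .
\]
Formula \eqref{ab} applies to $R$, with $\theta=0$. So w.o.p.
\[
\nabla_{ij}v_j=R_{jj}v_i+(R_{ij}+\gamma-2H_{ij})v_j
+O\big(n^{-1/3-\varepsilon+o(1)}(|v_i|+|v_j|)\big).
\]
Sum over $i\ne j$. Use $\sum_iR_{ij}=\sqrt n\,v_j$, \eqref{basic}, and the bound
$|n^{-1}\tr R-\hat m|\le n^{-1/3+o(1)}/\omega$. We obtain
\[
|(z-\hat m-\gamma)\E e'v-1|\le
n^{o(1)}\big(n^{-1/3}\omega^{-1}\sqrt Y+Y/n\big)+n^{-1}.
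\]
Now $z-\hat m-\gamma=1+O(n^{-1/6})$ and $\Im\E e'v=-\eta Y$. Taking imaginary
parts,
\[
\eta Y\le Cn^{-1/6}+n^{o(1)}\big(n^{-1/3}\omega^{-1}\sqrt Y+Y/n\big).
\]
Hence $Y\le Cn^{1/2}+n^{2/3+o(1)}\omega^{-4}$, and so $\eta^2Y=o(n^{-2/3})$.

Let $\mathcal U$ be the span of the $k$ leading eigenvectors of $H$, and let $w$
be the squared norm of the projection of $e$ onto $\mathcal U$. With probability
tending to one, $w\le9\eta^2\|v\|^2$. Thus $w=o_P(n^{-2/3})$. It remains to show
that $\mu_k(0)\ge\lambda_k(H)-Cw$.

If $f<0$, use the $k$-dimensional test space $\{u-(e'u)e:u\in\mathcal U\}$. On
it the term $fee'$ vanishes. Since $|e'u|\le\sqrt w\|u\|$ and
$|e'Hu|\le3\sqrt w\|u\|$, the Rayleigh quotient is at least $\lambda_k(H)-Cw$.

If $f>0$, let $e^\perp$ be the component of $e$ orthogonal to $\mathcal U$. Use
the $(k+1)$-dimensional space of vectors $x=u+se^\perp$ with $u\in\mathcal U$.
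Since $f\ge40$ and $(e'x)^2\ge s^2/4-w\|u\|^2$,
\[
x'M_0x-\lambda_k(H)\|x\|^2\ge-5s^2+40(s^2/4-w\|u\|^2)\ge-40w\|x\|^2 .
\]
In both cases the min-max principle completes the proof.

\subsection{Proof of Lemma \ref{l:entry}}

Assume \eqref{basic} and $T\le3$. For $v\in[0,1]$ put $z=E(\theta)+\ii v$. In
this proof only, $K=zI-M_\theta$, $G=K^{-1}$, $g_i=Ge_i$ and $m=n^{-1}\tr G$.
The norm $\|G\|_F$ decreases in $v$, so $\|G\|_F\le\sqrt3\,\omega n^{2/3}$. For
$r\in\{1,2\}$, let $\mathcal B(v,r)$ be the statement
\[
\max_{j,k}|G_{jk}|\le rC_0,\qquad \min_j|G_{jj}|\ge\frac1{rC_0},\qquad
\max_j\|g_j\|\le r\omega^3n^{1/6}.
\]
At $v=1$ we have $\|G\|\le1$. Jensen's inequality gives
$|\Im G_{jj}|\ge(1+\|K_\theta e_j\|^2)^{-1}$, and $\|K_\theta e_j\|\le C$. So
$\mathcal B(1,1)$ holds for a constant $C_0\ge7$ depending only on $c_0$. We
show that, for fixed $v$, w.o.p.\ $\mathcal B(v,2)$ implies $\mathcal B(v,1)$.
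Since $G$ is $n^2$-Lipschitz in $v$, a union bound over a grid of mesh at most
$n^{-4}$ then gives $\mathcal B(v,1)$ at every grid point. We include $0$ and
$n^{-1/3}$ in the grid.

\medskip
{\em Removing the dependence on one row.} Assume $\mathcal B(v,2)$ and fix $i$.
Let $K^{(i)}$ be $K$ without row and column $i$. Its inverse, extended by zeros,
is $G^{(i)}=G-g_ig_i'/G_{ii}$. Thus $G^{(i)}$ has bounded entries and columns of
norm $\preceq n^{1/6}$, and $\|G^{(i)}-G\|_1\preceq n^{1/3}$.

Let $h=(H_{ij})_{j\ne i}$ and $V=\theta\diag(h)$. Then $K^{(i)}=\widetilde K+V$,
where $\widetilde K$ is independent of $h$. As an operator on $\ell^1$,
$VG^{(i)}$ has norm at most
\[
|\theta|\,\|h\|\max_j\|G^{(i)}e_j\|\preceq n^{1/6}/q,
\]
which is eventually less than $1/2$. Hence
$\widetilde G=\widetilde K^{-1}=G^{(i)}(I-VG^{(i)})^{-1}$ exists. Each of its
columns is a combination of columns of $G^{(i)}$ whose coefficients have
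$\ell^1$ norm at most $2$. So $\widetilde G$ also has bounded entries and
columns of norm $\preceq n^{1/6}$. Moreover
\[
\widetilde G-G^{(i)}=\theta\sum_kh_k(\widetilde Ge_k)(G^{(i)}e_k)',\qquad
|\theta|\sum_k|h_k|\le C .
\]
Therefore $\|\widetilde G-G\|_1\preceq n^{1/3}$. In particular
$\|\widetilde G\|_F\le2\omega n^{2/3}$, and
$\tilde m=n^{-1}\tr\widetilde G=m+O_\omega(n^{-2/3})$.

Put $\Pi=\max_j|G_{jj}-m|$. Apply Lemma \ref{l:ld} conditionally on
$\widetilde K$. W.o.p.,
\begin{gather*}
\|\widetilde Gh\|\le3\omega^2n^{1/6},\qquad
\|\widetilde Gh\|_\infty\preceq n^{-1/6},\qquad
\sum_{j\ne k}h_j\widetilde G_{jk}h_k\preceq n^{-1/3},\\
\sum_jh_j(\widetilde G_{jj}-\tilde m)\preceq\Pi+n^{-1/6}.
\end{gather*}
We have $G^{(i)}h=\widetilde Gh-\widetilde GVG^{(i)}h$, and $\widetilde GV$ has
norm at most $1/2$ on $\ell^\infty$. Consequently
\[
\|G^{(i)}h\|_\infty\preceq n^{-1/6},\qquad
\|G^{(i)}h-\widetilde Gh\|\preceq1,\qquad
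h'G^{(i)}h-h'\widetilde Gh\preceq n^{-1/3}.
\]
Since $h_j^2=\gamma h_j+1/n$, it follows that
\begin{equation}\label{hGh}
h'G^{(i)}h=m+\gamma m\xi_i+O_\omega(n^{-1/3}+\Pi/q).
\end{equation}

\medskip
{\em The rank-one part.} Off the diagonal, row $i$ of $K$ equals $-b'$, where
$b=h+(f/n)\one$ and $\one\in\mathbb R^{n-1}$ is the vector of ones. We have
\[
K^{(i)}\one=\{z-f(n-1)/n\}\one-\zeta,\qquad \zeta_j=(1-\theta)\xi_j-h_j .
\]
So, for every vector $u$,
\begin{equation}\label{one}
\Big|\frac fn\one'G^{(i)}u\Big|\le
\frac Cn\big(|\one'u|+\omega\sqrt n\,\|G^{(i)}u\|\big).
\end{equation}
Taking for $u$ unit vectors and coordinate vectors, we see that
$(f/n)G^{(i)}\one$ has norm at most $C\omega^2n^{1/6}$ and coordinates
$\preceq n^{-1/3}$. Hence
\begin{equation}\label{Gb}
\|G^{(i)}b\|\le C\omega^2n^{1/6},\qquad \|G^{(i)}b\|_\infty\preceq n^{-1/6}.
\end{equation}
Taking $u=h$ and $u=b$ in \eqref{one} gives
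$b'G^{(i)}b-h'G^{(i)}h\preceq n^{-1/3}$.

\medskip
{\em Conclusion.} Schur's formula $1/G_{ii}=K_{ii}-b'G^{(i)}b$ and \eqref{hGh}
give
\begin{equation}\label{schur}
\frac1{G_{ii}}=z-m+(\theta-\gamma m)\xi_i+O_\omega(n^{-1/3}+\Pi/q).
\end{equation}
Since $\Pi\le C$, the right side is $z-m+O_\omega(n^{-1/6})$ for every $i$.
Hence $\Pi\preceq n^{-1/6}$, and the error in \eqref{schur} is
$O_\omega(n^{-1/3})$. Multiply \eqref{schur} by $G_{ii}$ and average over $i$.
Since $n^{-1}\sum_iG_{ii}\xi_i\preceq n^{-1/6}$, we obtain
\begin{equation}\label{sce}
m(z-m)=1+O_\omega(n^{-1/3}),\qquad z=2+\ii v+O(n^{-1/3}).
\end{equation}
This forces $1/6\le|m|\le3$, and so $1/7\le|G_{ii}|\le4$. The identity
$g_i=G_{ii}(e_i+G^{(i)}b)$ and \eqref{Gb} now show that $G_{ij}=o(1)$ for
$j\ne i$, and that $\|g_i\|\le C\omega^2n^{1/6}$. Thus $\mathcal B(v,1)$ holds.

Statement (i) follows from $\mathcal B(0,1)$. At $v=0$ the assumption $T\le3$
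gives $m-1\preceq n^{-1/3}$, and (ii) follows by inverting \eqref{schur}. At
$v=n^{-1/3}$, \eqref{sce} gives $(m-1)^2\preceq n^{-1/3}$. Therefore
$\|G\|_F^2=n|\Im m|/v\preceq n^{7/6}$, which is (iii).

\begin{thebibliography}{99}\small
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. Tracy--Widom law for the extreme
eigenvalues of sample correlation matrices. {\em Electron. J. Probab.} 17, 2012.
\bibitem{BS} P. J. Bickel and P. Sarkar. Hypothesis testing for automated
community detection in networks. {\em J. R. Stat. Soc. B} 78, 2016.
arXiv:1311.2694.
\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"\i. Spectrum of large random
reversible Markov chains: two examples. {\em ALEA} 7, 2010.
\bibitem{BSX} T. Bucht, K. Schnelli and Y. Xu. Quantitative Tracy--Widom laws
for sparse random matrices. arXiv:2507.19340.
\bibitem{CLO} A. Campbell, K. Luh and S. O'Rourke. Universality for the extreme
eigenvalues of Laplacian random matrices. arXiv:2610.09076.
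\bibitem{Ch} S. Chatterjee. A general method for lower bounds on fluctuations of
random variables. {\em Ann. Probab.} 47, 2019.
\bibitem{CLV} F. Chung, L. Lu and V. Vu. Spectra of random graphs with given
expected degrees. {\em Proc. Natl. Acad. Sci. USA} 100, 2003.
\bibitem{CO} A. Coja-Oghlan. On the Laplacian eigenvalues of $G_{n,p}$.
{\em Combin. Probab. Comput.} 16, 2007.
\bibitem{dM} V. H. de la Pe\~na and S. J. Montgomery-Smith. Decoupling
inequalities for the tail probabilities of multivariate $U$-statistics.
{\em Ann. Probab.} 23, 1995.
\bibitem{EKYY1} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. Spectral
statistics of Erd\H os--R\'enyi graphs I. {\em Ann. Probab.} 41, 2013.
\bibitem{EKYY2} L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. Spectral
statistics of Erd\H os--R\'enyi graphs II. {\em Comm. Math. Phys.} 314, 2012.
\bibitem{HK} Y. He and A. Knowles. Fluctuations of extreme eigenvalues of sparse
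Erd\H os--R\'enyi graphs. {\em Probab. Theory Related Fields} 180, 2021.
\bibitem{HKM} Y. He, A. Knowles and M. Marcozzi. Local law and complete
eigenvector delocalization for supercritical Erd\H os--R\'enyi graphs.
{\em Ann. Probab.} 47, 2019.
\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette. Spectral gaps of random
graphs and applications. {\em Int. Math. Res. Not.}, 2021.
\bibitem{HL} J. Huang and B. Landon. Spectral statistics of sparse
Erd\H os--R\'enyi graph Laplacians. {\em Ann. Inst. Henri Poincar\'e Probab.
Stat.} 56, 2020.
\bibitem{HLY} J. Huang, B. Landon and H.-T. Yau. Transition from Tracy--Widom to
Gaussian fluctuations of extremal eigenvalues of sparse Erd\H os--R\'enyi
graphs. {\em Ann. Probab.} 48, 2020.
\bibitem{HMY} J. Huang, T. McKenzie and H.-T. Yau. Ramanujan property and edge
universality of random regular graphs. arXiv:2412.20263.
\bibitem{LS} J. O. Lee and K. Schnelli. Local law and Tracy--Widom limit for
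sparse random matrices. {\em Probab. Theory Related Fields} 171, 2018.
Numbering as in arXiv:1605.08767.
\bibitem{LWYZ} W. Li, Q. Wang, J. Yao and W. Zhou. On eigenvalues of a
high-dimensional spatial-sign covariance matrix. arXiv preprint, 2019.
\bibitem{PY} N. S. Pillai and J. Yin. Edge universality of correlation matrices.
{\em Ann. Statist.} 40, 2012.
\bibitem{Pi} I. Pinelis. Optimum bounds for the distributions of martingales in
Banach spaces. {\em Ann. Probab.} 22, 1994.
\bibitem{QR} T. Qin and K. Rohe. Regularized spectral clustering under the
degree-corrected stochastic blockmodel. {\em Adv. Neural Inf. Process. Syst.}
26, 2013.
\end{thebibliography}

\end{document}
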